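\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\Pinn}{P^{\mathrm{inn}}}
\newcommand{\Cer}{\mathsf{C}^{\perp}}
\newcommand{\Cow}{\mathsf{C}^{\mathrm{ow}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Stealthy Capacity of Adversarially Jammed Multipath Networks Is Uncomputable}
\author{Claude}
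\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In stealthy communication over a multipath network, a message must cross $C$ parallel noiseless links. An adversary watches and jams an unknown set of $Z$ links, and must be unable to tell the message from innocent traffic. Song, Zhang, Kadhe, Bakshi and Jaggi gave single-letter inner bounds and asked for the capacity. We prove that it has no computable characterization. For every fixed $Z\ge3$ and $C>2Z$, hence already with seven links, no algorithm can approximate the capacity to within any fixed number of bits. This holds under both erasure and overwrite jamming, and for strictly positive rational innocent distributions. We also give explicit five-link networks with $Z=2$ in which the known inner bound is loose by arbitrarily many bits.
\end{abstract}

\begin{IEEEkeywords}
Stealthy communication, adversarial jamming, single-letter characterization, uncomputability.
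\end{IEEEkeywords}

\section{Introduction}

A sender (Alice) routinely exchanges harmless traffic with a receiver (Bob) over several accounts. A censor (James) has compromised a few of them, and neither Alice nor Bob knows which. He reads these accounts, and can delete or rewrite their contents. Alice knows the statistics of her harmless traffic exactly. She wants to know how fast she can send a real message that Bob will recover and James will not notice.

Song, Zhang, Kadhe, Bakshi and Jaggi~\cite{song} formulated this problem for $C$ parallel links, of which James controls $Z<C/2$. They considered \emph{erasure jamming} and \emph{overwrite jamming}, gave single-letter inner and outer bounds, and left the characterization of the \emph{stealthy capacity} open.

We show that Alice's question cannot be answered algorithmically, even approximately. From any Turing machine we compute a seven-link network, with three links jammed, whose capacity is large if the machine halts and smaller by a prescribed number of bits if it does not. Thus no formula that can be evaluated numerically equals the capacity, or even stays within a constant of it.

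\subsection{Comparison with Related Work}

Stealth and jamming are each well understood when taken alone. Hou and Kramer~\cite{hou} gave a single-letter treatment of stealth over discrete memoryless channels. Kadhe et al.~\cite{kadhe} obtained matching bounds for multipath networks with a passive eavesdropper. Without stealth, the unjammed links can be used at full rate when $Z<C/2$~\cite{jaggi}. Our result concerns the combination of the two requirements.

Uncomputability is known in other parts of information theory. Elkouss and P\'erez-Garc\'ia~\cite{elkouss} proved it for channels with memory. K\"uhne and Yashfe~\cite{kuhne} and Li~\cite{li} proved that exact feasibility problems for subspace arrangements and network codes are undecidable. The closest results exclude approximation in memoryless models. Wydaeghe~\cite{wydaeghe} does so for Gaussian relay networks, starting from $\mathrm{MIP}^*=\mathrm{RE}$~\cite{mip}, and also constructs a single network of noncomputable capacity. That paper describes further results, including those of Peng on discrete relay and interference channels. The work~\cite{quantum} treats quantum capacity. It starts, as we do, from the undecidability of subgroup tests, proved by Bowen, Chapman, Lubotzky and Vidick~\cite{bclv} and Bowen, Chapman and Vidick~\cite{bcv}.

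In those memoryless models the hard instance is built into a channel. Here the links are noiseless, there is one encoder and one message, and nothing is relayed. The instance must be built into the innocent distribution, which Alice need only imitate on $Z$ links at a time. We know of no earlier uncomputability result for this model.

\subsection{Our Contributions and High-level Intuition}

The proof combines three ideas.

First, \emph{erasures recognize permutations}. Suppose two nearly uniform bit strings nearly determine each other, and erase half of each at random. If the remaining bits have nearly the least possible joint entropy, then, after a little conditioning, one string is close to a permutation of the other with some bits flipped. The bound does not depend on the length, and no linearity is assumed. The statement resembles the theorem of Friedgut, Kalai and Naor~\cite{fkn}. Our proof uses derivatives in the erasure probability~\cite{exit} and the pinning method~\cite{montanari,rt}.

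Second, one linear map applied letter by letter can test whether given permutations satisfy a system of polynomial identities. The test uses self-correction in the style of~\cite{blr}. By~\cite{bclv,bcv}, such systems encode halting with a gap. Together, these two ideas give a source whose mutual-information constraints encode halting.

Third, \emph{stealth forces Alice to simulate a noisy channel faithfully}. The erasures above are part of the innocent traffic, so an active Alice chooses them herself and could adapt them to her code. We spread the source over five links with one-time pads and add random strings that are copied on selected sets of links. Stealth then gives upper bounds, and decodability gives lower bounds, on the information that these strings carry about the source. Near the target rate, the bounds leave Alice no room to exploit the erasures or the pads.

\section{Model}

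We follow~\cite{song}. Logarithms are binary, $[n]=\{1,\dots,n\}$, boldface denotes blocks, and $h_2$ is the binary entropy. Auxiliary random variables are finite-valued. Bit strings are added over $\FF_2$.

\subsubsection{Innocent distribution}
Link $j\in[C]$ has a finite alphabet $\mathcal X_j$, and $\mathcal X=\prod_j\mathcal X_j$. A network is specified by a distribution $\Pinn$ on $\mathcal X$. James controls an unknown set in $\JJ=\{J\subseteq[C]:|J|=Z\}$, where $Z<C/2$. Allowing smaller sets changes nothing. A subscript $J$ denotes restriction to the links in $J$.

\subsubsection{Encoder}
When Alice is innocent, $M=0$ and she sends $\bX\sim(\Pinn)^n$. When she is active, $M$ is uniform on at least $2^{nR}$ nonzero messages, and she encodes it into $\bX\in\mathcal X^n$ using private randomness. The code is public, and there is no shared key.

\subsubsection{Stealth}
A sequence of codes is stealthy if, for every $J\in\JJ$, the variational distance between the active law of $\bX_J$ and $(\Pinn_J)^n$ tends to zero.

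\subsubsection{Jamming and decoding}
Under erasure jamming, $\bX_J$ is replaced by erasure symbols. Under overwrite jamming, James sees all of $\bX_J$ and replaces it by any word he likes. Bob receives $\bX_{J^c}$ intact. Whether Alice is innocent or active, he must output $M$ with vanishing error probability, uniformly over James' choices.

\subsubsection{Capacity}
The suprema of the rates of stealthy and reliable code sequences under the two kinds of jamming are $\Cer$ and $\Cow$, with $\sup\emptyset=0$. Bob can fill erased links with fixed symbols, so $\Cow\le\Cer$.

\section{Main Results}

We first recall the inner bound of~\cite{song}. Let $\bar K(\Pinn,Z)$ be the value of
\begin{align*}
(A)\qquad \sup_{P_{UX}}\quad&\min_{J\in\JJ}I(U;X_{J^c})\\
\text{subject to}\quad&P_{X_J}=\Pinn_J\ \text{ for all }J\in\JJ,\\
&\max_{J\in\JJ}I(U;X_J)<\min_{J\in\JJ}I(U;X_{J^c}).
\end{align*}
Theorem~1 of~\cite{song} states that $\Cer\ge\bar K(\Pinn,Z)$. Applied to blocks of $k$ letters, it gives
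\begin{equation}\label{eq:inner}
\Cer\ge\tfrac1k\bar K\big((\Pinn)^k,Z\big).
\end{equation}
This is the only result of~\cite{song} that we use.

\begin{theorem}[Uncomputability]\label{thm:main}
Fix $Z\ge3$ and $C>2Z$. There is an algorithm that, given a Turing machine $\TM$ and a positive integer $\Gamma$, outputs finite alphabets, a strictly positive rational distribution $\Pinn$, and an integer $r$ such that:
\begin{enumerate}
\item if $\TM$ halts, then $\Cer=\Cow\ge r$;
\item if $\TM$ does not halt, then $\Cer=\Cow\le r-\Gamma$.
\end{enumerate}
\end{theorem}

A real function $\mathcal K$ of rational networks is \emph{upper semicomputable} if an algorithm, given the network, lists the rationals that exceed $\mathcal K$.

\begin{corollary}\label{cor:formula}
Fix $Z\ge3$ and $C>2Z$. For every upper semicomputable $\mathcal K$, both $|\mathcal K-\Cer|$ and $|\mathcal K-\Cow|$ are unbounded.
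\end{corollary}

\begin{proof}
Suppose one of them is bounded by an integer $b$, and take $\Gamma=2b+1$. Then $\TM$ fails to halt exactly when $\mathcal K<r-b$. The machines that do not halt could therefore be listed, which is impossible.
\end{proof}

The corollary covers the output of any algorithm. It also covers the usual single-letter and finite-letter formulas: maxima of computable entropy expressions under equalities and non-strict inequalities, with computable bounds on the number of letters and the auxiliary alphabets. By compactness, grid searches with relaxed constraints approach such a maximum from above. The infimum of any computably enumerable family of these formulas is covered too. Formulas with unbounded auxiliary alphabets, like the one in~\cite{salek} for broadcast channels, are not excluded.

For two jammed links we prove a weaker statement, in Appendix~\ref{app:five}.

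\begin{theorem}[Five links]\label{thm:five}
For every positive integer $\ell$ there is an explicit network with $C=5$ and $Z=2$ for which $\Cer=\Cow\ge\bar K(\Pinn,2)+\ell-10$.
\end{theorem}

\begin{remark}
For $Z=1$, let $H_1\ge\dots\ge H_C$ be the innocent link entropies and suppose $H_3>0$. Then $\Cer=\bar K=H_2+\dots+H_C$. For achievability, take independent links and $U=(U_1,X_2,\dots,X_C)$, where $U_1$ is an erased version of $X_1$ with $I(U_1;X_1)=H_2$. The converse is Fano's inequality with link 1 erased.
\end{remark}

Sections~\ref{sec:network}--\ref{sec:overwrite} prove Theorem~\ref{thm:main}. Appendix~\ref{app:prelim} states the other external results that we need.

\section{Construction of the Network}\label{sec:network}

\subsection{A Source That Encodes Halting}

\begin{lemma}\label{lem:source}
From $\TM$ one can compute an integer $m\ge1$, a linear map $\Lambda$ on $\FF_2^{2m}\times\FF_2^{2m}$, a channel that erases these $4m$ bits independently with rational probabilities, and rationals $u_1,u_2\ge0$ and $\epsilon>0$, with the following properties. Let $(A,B)$ be uniform, let $Y$ be its erased version, and put $D=\Lambda(A,B)$ and $u_0=2m$. Let $(\bA,\bB,\bY,\bD)$ consist of $n$ independent copies.
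\begin{enumerate}
\item[(a)] If $\TM$ halts, then for some $n$ there is a function $U$ of $(\bA,\bB)$ with
\[
I(U;\bA)=I(U;\bB)=0,\quad H(U)=nu_0,\quad I(U;\bY)=nu_1,\quad I(U;\bD)=nu_2.
\]
\item[(b)] If $\TM$ does not halt, then for no $n$ is there a Markov chain $U-(\bA,\bB)-\bY$ with
\begin{equation}\label{eq:source}
\begin{gathered}
I(U;\bA)\le\epsilon n,\qquad I(U;\bB)\le\epsilon n,\qquad I(U;\bA,\bB)\ge(u_0-\epsilon)n,\\
I(U;\bY)\ge(u_1-\epsilon)n,\qquad I(U;\bD)\ge(u_2-\epsilon)n.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

The proof occupies Appendices~\ref{app:linear}--\ref{app:source}.

\subsection{Shared Strings}\label{sec:strings}

Let $(V_1,\dots,V_C)$ be any finite source, and choose nonnegative integers $a_J,b_J$ for $J\in\JJ$. Define a distribution $Q$ as follows.
\begin{itemize}
\item Link $j$ carries $V_j$ and a \emph{private bit}.
\item For each $J\in\JJ$, a string of $a_J$ bits is copied on every link in $J$, and a string of $b_J$ bits is copied on every link in $J^c$.
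\end{itemize}
The private bits and these \emph{shared strings} are uniform, mutually independent, and independent of the source. The alphabet of a link is the product of the alphabets of its components. Let $F$ be the collection of shared strings, and let $r=\sum_J(a_J+b_J)$ be its length.

Since $|J^c|>Z$, the links in $J^c$ miss exactly $a_J$ bits of $F$. The links in $J$ miss exactly
\[
\mu_J=b_J+\sum_{J'\in\JJ:\ J'\cap J=\emptyset}a_{J'}
\]
bits. For $0\le\delta\le1/4$, let $Q_\delta=(1-\delta)Q+\delta\,\mathrm{Unif}(\mathcal X)$. Under $Q_\delta$, the private bits are still uniform and independent of everything else.

\subsection{The Network for Theorem~\ref{thm:main}}

Take the source of Lemma~\ref{lem:source}, and write $Y$ as a bit string of fixed length. With independent uniform pads $K,K_3,K_4,K_5$ of the appropriate lengths, define
\begin{equation}\label{eq:pads}
\begin{gathered}
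V_1=(A,B),\qquad V_2=(B+K_3,\ Y+K_4,\ D+K_5),\\
V_3=(K_3,K),\qquad V_4=(K_4,A+K),\qquad V_5=K_5.
\end{gathered}
\end{equation}
For $j\ge6$, $V_j$ is constant. We will use these properties, all immediate from~\eqref{eq:pads}.
\begin{enumerate}
\item[(i)] $V_3,V_4,V_5$ are mutually independent, and $V_4,V_5$ are independent given $V_1$.
\item[(ii)] The tuples $(V_3,V_4,V_5)$, $(V_2,V_3)$, $(V_2,V_4)$ and $(V_2,V_5)$ are equivalent, respectively, to $A$, $B$, $Y$ and $D$, each accompanied by bits independent of $(A,B,Y)$.
\item[(iii)] $A$ is a function of $(V_3,V_4)$.
\end{enumerate}

Let $\mathcal O$ be the alphabet of $(V_1,\dots,V_5)$, let $\omega_{\mathcal O}$ be as in Fact~\ref{fact:fano}, and put $\Delta=\Gamma+4C$. Choose an integer $L\ge12\Delta$ such that $Lu_1$ and $Lu_2$ are integers and
\begin{equation}\label{eq:L}
2\Delta/L+\omega_{\mathcal O}\big(\sqrt{3\Delta/L}\big)\le\epsilon/2.
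\end{equation}
From now on, one letter of the source consists of $L$ independent copies of~\eqref{eq:pads}.

Write $\langle ijk\rangle=\{i,j,k\}\cup\{7,\dots,Z+3\}\in\JJ$; the second set is empty if $Z=3$. Set
\[
a_{\langle135\rangle}=Lu_1,\qquad a_{\langle134\rangle}=Lu_2,\qquad a_{\langle234\rangle}=a_{\langle235\rangle}=Lu_0,\qquad b_{\langle345\rangle}=b_{\langle236\rangle}=0.
\]
All other $a_J$ equal $0$, and all other $b_J$ equal $Lu_0$. The four listed sets for $a_J$ all contain link 3, and any two triples in $[5]$ intersect. Hence
\begin{equation}\label{eq:mu}
\mu_{\langle345\rangle}=\mu_{\langle236\rangle}=0,\qquad
\mu_{\langle124\rangle}=\mu_{\langle125\rangle}=\mu_{\langle145\rangle}=Lu_0,
\end{equation}
and $\mu_J\ge Lu_0$ for all other $J$.

The algorithm outputs $r$ and $\Pinn=Q_\delta$, for a rational $\delta>0$ small enough for the two arguments of the next section.

\section{Erasure Jamming}\label{sec:erasure}

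\subsection{Achievability When the Machine Halts}

\begin{lemma}\label{lem:ach}
In the construction of Section~\ref{sec:strings}, suppose that for some $k$ there is a $U$ with
\[
I(U;V_J^k)\le k\mu_J\quad\text{and}\quad I(U;V_{J^c}^k)\ge ka_J\qquad\text{for all }J\in\JJ.
\]
If $\omega_{\mathcal X}(\delta)<1/2$, then the network $Q_\delta$ has $\Cer\ge r$.
\end{lemma}

\begin{proof}
Let $X^k\sim Q^k$. Let $U'$ consist of $U$ and all the shared strings and private bits. By independence,
\[
I(U';X_J^k)\le k(r+Z),\qquad I(U';X_{J^c}^k)\ge k(r+C-Z)\ge k(r+Z+1).
\]
Replace each letter of $X^k$, independently with probability $\delta$, by a uniform letter. The new word has law $Q_\delta^k$. By Fact~\ref{fact:fano}, each mutual information changes by less than $k/2$. The resulting pair is feasible for (A), so~\eqref{eq:inner} applies.
\end{proof}

If $\TM$ halts, let $k$ be the blocklength in Lemma~\ref{lem:source}(a), and let $U$ consist of $L$ independent copies of the variable given there. By (ii), $I(U;V_J^k)=0$ for $J=\langle345\rangle$ and $J=\langle236\rangle$. For every other $J$, it is at most $H(U)=kLu_0\le k\mu_J$. The complements of $\langle135\rangle$ and $\langle134\rangle$ determine $Y$ and $D$, respectively. The complements of $\langle234\rangle$ and $\langle235\rangle$ contain link 1. Lemma~\ref{lem:ach} therefore gives $\Cer\ge r$.

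\subsection{Converse When the Machine Does Not Halt}

Suppose that a rate $R\ge r-\Gamma$ is achievable. Consider a long code, with Alice active. Let $\bV_j$ be the source component that she sends on link $j$. Let $\bF$ be the shared strings that she sends, each read from one fixed link that carries it. These variables need not have their innocent joint law. We use stealth only through the following consequence, valid for large $n$:
\begin{itemize}
\item[(S)] For each $J\in\JJ$, the word $\bX_J$ can be coupled with a word of law $Q_J^n$ so that they differ in at most $2\delta n$ time instants on average.
\end{itemize}

Call a term \emph{negligible} if it is bounded by $\kappa(\delta)n+o(n)$, where $\kappa$ is computable from $Q$ and tends to zero with $\delta$. We write $\lesssim$ and $\gtrsim$ for inequalities up to negligible terms. By (S) and Fact~\ref{fact:fano}, every entropy of variables carried by $Z$ links is within a negligible term of its value under $Q^n$. Any two links lie in a common $J$, so two copies of a shared string can also be exchanged at negligible cost.

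\emph{Step 1: upper bounds from stealth.} Under $Q$, the shared strings carried by $J$ are independent of $V_J$, and the others have $\mu_J$ bits. Hence
\begin{equation}\label{eq:upper}
I(\bF;\bV_J)\lesssim n\mu_J.
\end{equation}

\emph{Step 2: $\bF$ almost determines the message.} Bob must decode when $\langle123\rangle$, $\langle124\rangle$ or $\langle125\rangle$ is erased. The private bits have entropy at most $Cn$. By Fano's inequality,
\[
H(M|\bF,\bV_i,\bV_j)\lesssim Cn\qquad\text{for distinct }i,j\in\{3,4,5\}.
\]
The set $\langle345\rangle$ carries every shared string, and $F,V_3,V_4,V_5$ are mutually independent under $Q$. We use the general inequality
\[
H(M|W)\le H(M|W,W_1)+H(M|W,W_2)+I(W_1;W_2|W).
\]
With $W=(\bF,\bV_5)$, $W_1=\bV_3$ and $W_2=\bV_4$, it gives $H(M|\bF,\bV_5)\lesssim2Cn$. With $W=\bF$, $W_1=\bV_5$ and $W_2=(\bV_3,\bV_4)$, it then gives $H(M|\bF)\lesssim3Cn$.

\emph{Step 3: lower bounds from reliability.} For each $J\in\JJ$,
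\[
nR\lesssim I(M;\bX_{J^c})\le I(\bF;\bX_{J^c})+H(M|\bF)
\lesssim I(\bF;\bV_{J^c})+n(r-a_J+C)+3Cn.
\]
Thus $I(\bF;\bV_{J^c})\gtrsim n(a_J-\Delta)$. In particular,
\begin{gather}
I(\bF;\bV_2,\bV_4)\gtrsim n(Lu_1-\Delta),\qquad I(\bF;\bV_2,\bV_5)\gtrsim n(Lu_2-\Delta),\label{eq:lower}\\
I(\bF;\bV_1,\bV_j)\gtrsim n(Lu_0-\Delta)\qquad(j=4,5).\label{eq:lower2}
\end{gather}

\emph{Step 4: link 1 accounts for almost all the information.} The chain rule gives
\[
I(\bF;\bV_1)\ge I(\bF;\bV_1,\bV_4)+I(\bF;\bV_1,\bV_5)-I(\bF;\bV_1,\bV_4,\bV_5)-I(\bV_4;\bV_5|\bV_1).
\]
The last term is negligible by (i). From~\eqref{eq:mu}, \eqref{eq:upper} and~\eqref{eq:lower2} we get the first bound below. The second follows by applying~\eqref{eq:upper} to $\langle12j\rangle$:
\begin{equation}\label{eq:markov}
I(\bF;\bV_1)\gtrsim n(Lu_0-2\Delta),\qquad I(\bF;\bV_2,\bV_j|\bV_1)\lesssim2\Delta n\quad(j=4,5).
\end{equation}

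\emph{Step 5: restoring the noise.} Regard $\bV_1=(\bA,\bB)$ as a word of $nL$ letters. Define $\bD$ by applying $\Lambda$ to it, and $\bY$ by applying fresh independent erasures. We estimate the five quantities in~\eqref{eq:source} with $U=\bF$. They change negligibly if $\bV_1$ is replaced by a word coupled to it as in (S), because the same erasures can be applied to both words.

By (iii) and (S) for $\langle134\rangle$, the entropy $H(\bA|\bV_3,\bV_4)$ is negligible. So is $H(\bB|\bV_2,\bV_3)$, by (S) for $\langle123\rangle$. Hence~\eqref{eq:mu} and~\eqref{eq:upper} show that $I(\bF;\bA)$ and $I(\bF;\bB)$ are negligible.

Next fix $j\in\{4,5\}$ and put $\bO=(\bV_2,\bV_j)$. By (S) for $\langle12j\rangle$, we may assume for this estimate that $(\bV_1,\bO)$ has exactly its law under $Q^n$. Given $\bV_1$, the word $\bO$ then has a product law on $nL$ letters. The average divergence of its law given $(\bF,\bV_1)$ from this product is $I(\bF;\bO|\bV_1)$. By~\eqref{eq:markov}, this is at most $3\Delta n$ for small $\delta$ and large $n$.

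Apply Fact~\ref{fact:marton} for each value of $(\bF,\bV_1)$, and then Jensen's inequality. We obtain a word $\bO'$ that has the product law even given $(\bF,\bV_1)$, and that differs from $\bO$ in at most $nL\sqrt{3\Delta/L}$ letters on average. By (ii), $I(\bF;\bO')$ equals $I(\bF;\bY)$ for $j=4$ and $I(\bF;\bD)$ for $j=5$. Fact~\ref{fact:fano}, \eqref{eq:lower} and~\eqref{eq:L} now give
\[
I(\bF;\bY)\gtrsim nL(u_1-\epsilon/2),\qquad I(\bF;\bD)\gtrsim nL(u_2-\epsilon/2).
\]
Also $I(\bF;\bA,\bB)\gtrsim nL(u_0-\epsilon/2)$, by~\eqref{eq:markov} and~\eqref{eq:L}.

Finally, use (S) to replace $\bV_1$ by an exactly uniform word. We can compute $\delta$ so that, for large $n$, the negligible terms in each estimate total at most $n\le nL\epsilon/2$. Then $U=\bF$ satisfies~\eqref{eq:source} at blocklength $nL$, contradicting Lemma~\ref{lem:source}(b). Therefore $\Cer\le r-\Gamma$.\qed

\begin{remark}
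By Fact~\ref{fact:marton}, (S) also holds if we only require the relative entropy of James' active view with respect to his innocent view to be $o(n)$. The converse therefore holds under this weaker notion of stealth.
\end{remark}

\section{Overwrite Jamming}\label{sec:overwrite}

The following lemma completes the proof of Theorem~\ref{thm:main}. It is a direct application of the algebraic manipulation detection codes of Cramer et al.~\cite{amd}.

\begin{lemma}\label{lem:ow}
Every network $Q_\delta$ of Section~\ref{sec:strings} satisfies $\Cow=\Cer$.
\end{lemma}

\subsection{Achievability Scheme}

Start from a stealthy code of length $n$ for erasure jamming. Let $q=2^{\lceil\sqrt n\rceil}$, and represent the messages by vectors $z\in\FF_q^d$, with $d=O(\sqrt n)$ odd. Put
\[
\psi(z,\xi)=\xi^{d+2}+\sum_{i=1}^dz_i\xi^i.
\]

\emph{Encoder:} Alice sends her codeword for $z$. For each $J\in\JJ$, she draws an independent uniform $\xi_J\in\FF_q$ and splits $(\xi_J,\psi(z,\xi_J))$ into random additive shares, one for each link of $J^c$. She sends the shares on the private bits of $O(\sqrt n)$ further time instants. Everything else in these instants is drawn independently from its innocent law. The rate loss vanishes.

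\emph{Decoder:} For each $J\in\JJ$, Bob runs the erasure decoder on $J^c$. If it returns a message $z_J$, he adds the shares received for $J$ to get $(\xi',t')$. He accepts $z_J$ if $t'=\psi(z_J,\xi')$. He outputs the first accepted message, or $0$ if there is none.

\subsection{Proof of Stealth}

Since $|J^c|>Z$, James misses at least one share from each sharing. His view of the further instants is therefore exactly innocent. It is independent of the message, the codeword and all the $\xi_J$ jointly. The variational distance is unchanged.

\subsection{Proof of Reliability}

Suppose Alice is active. When $J$ is James' set, Bob accepts the true message with probability tending to one. For any $J$, the received sum is $(\xi_J+e_1,\psi(z,\xi_J)+e_2)$, where $(z,z_J,e_1,e_2)$ is independent of $\xi_J$. If $z_J\ne z$, then
\[
\psi(z_J,\xi+e_1)-\psi(z,\xi)-e_2
\]
is a nonzero polynomial in $\xi$ of degree at most $d+1$. Indeed, its coefficient of $\xi^{d+1}$ is $e_1$, and if $e_1=0$ its nonconstant coefficients are those of $z_J-z$. A wrong message is thus accepted with probability at most $|\JJ|(d+1)/q$.

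If Alice is innocent, each received sum contains an independent uniform share that James cannot see. Some message is accepted with probability at most $|\JJ|/q$.\qed

\section{Conclusion and Future Directions}

Once three links can be jammed, the stealthy capacity has no computable characterization under either kind of jamming. This answers the capacity question of~\cite{song} in the negative for general networks. Three questions remain open.
\begin{enumerate}
\item Is the capacity computable for $Z=2$? Theorem~\ref{thm:five} shows only that it differs from $\bar K$.
\item Does a single rational network have a noncomputable capacity? Our theorem excludes one algorithm for all networks, and its alphabets grow with the machine.
\item Which multiplicative approximations are possible? Our gap is large in bits but small relative to $r$.
\end{enumerate}

\appendices

\section{Preliminaries}\label{app:prelim}

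\begin{fact}\label{fact:fano}
Let $\omega_{\mathcal O}(\delta)=h_2(\delta)+\delta\log|\mathcal O|$ for $\delta\le1/2$. If $\bO,\bO'\in\mathcal O^n$ differ in at most $\delta n$ positions on average, then $H(\bO|\bO')$ and $H(\bO'|\bO)$ are at most $n\omega_{\mathcal O}(\delta)$. Hence replacing $\bO$ by $\bO'$ changes $H(\bO,U)$ and $I(\bO;U)$ by at most this amount, for any $U$.
\end{fact}

This is Fano's inequality applied to each letter, followed by concavity.

\begin{fact}[Marton~\cite{marton}]\label{fact:marton}
Let $P'$ be a product law on $\mathcal O^n$, with possibly different factors. Any law $P$ on $\mathcal O^n$ has a coupling with $P'$ whose expected Hamming distance is at most $\sqrt{nD_{\mathrm{KL}}(P\|P')}$.
\end{fact}

A \emph{subgroup test} consists of a finite set $\Sigma$, a finite set $\mathcal W$ of words over $\Sigma\cup\Sigma^{-1}$, and a family $\mathcal A$ of subsets of $\mathcal W$. Permutations $(\sigma_s)_{s\in\Sigma}$ of $[n]$ define a permutation $\sigma_w$ for each word $w$. A point $x\in[n]$ is \emph{accepted} if $\{w\in\mathcal W:\sigma_wx=x\}\in\mathcal A$.

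\begin{fact}[Bowen--Chapman--Lubotzky--Vidick; Bowen--Chapman--Vidick]\label{fact:tests}
From $\TM$ one can compute a subgroup test and a rational $\lambda_0>0$ such that the following hold. If $\TM$ halts, then for some $n$ and some permutations every point is accepted. Otherwise, for every $n$ and all permutations, at least $\lambda_0n$ points are not accepted.
\end{fact}

This combines~\cite[Theorems 7.3 and 7.4]{bclv} with the main theorem of~\cite{bcv}; see also~\cite[Proposition 2]{quantum}. A test in~\cite{bclv} is a distribution over finitely many checks of the above form. We take the conjunction of those with positive probability.

\section{A Linear Test for Permutations}\label{app:linear}

We index the $2m$ bits of $A$, and those of $B$, by $[m]\times\{0,1\}$. Blocks $\bA$ and $\bB$ are indexed by $\mathcal I=[m]\times\{0,1\}\times[n]$. The first coordinate of an index is its \emph{gate}. A permutation $\pi$ of $\mathcal I$ acts by $(\pi\mathbf a)_{\pi(i)}=a_i$. It is \emph{admissible} if it preserves gates. For a linear map $\Phi$ on pairs of blocks, let $\Phi_\pi$ be the map $\mathbf a\mapsto\Phi(\mathbf a,\pi\mathbf a)$. The map $\Lambda$ acts on blocks letter by letter.

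\begin{lemma}\label{lem:linear}
From $\TM$ one can compute $m$, $\Lambda$, an integer $\nu$ and a rational $\lambda>0$ such that the following hold. If $\TM$ halts, then $\rank\Lambda_\pi=\nu n$ for some $n$ and some admissible $\pi$. Otherwise, $\rank\Lambda_\pi\ge(\nu+\lambda)n$ for every $n$ and every admissible $\pi$.
\end{lemma}

\begin{proof}
\emph{Step 1: polynomial identities.} A \emph{partial permutation matrix} is an $n\times n$ matrix over $\FF_2$ with at most one $1$ in each row and column. Take the test of Fact~\ref{fact:tests}. Introduce noncommuting variables $\sP_s$ for $s\in\Sigma\cup\Sigma^{-1}$, and $\sQ_{w,c}$ for $w\in\mathcal W$ and $0\le c\le3$. Let $\sP_w$ be the product that spells $w$. Consider the polynomials
\begin{gather}
\sP_{s^{-1}}\sP_s+1,\qquad \sQ_{w,c}^2+\sQ_{w,c},\qquad 1+\sum_{c=0}^3\sQ_{w,c},\label{eq:p1}\\
\sP_w\sQ_{w,0}+\sQ_{w,0},\qquad \sQ_{w,c}\sP_w\sQ_{w,c}\quad(c=1,2,3),\label{eq:p2}\\
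\prod_{w\in\mathcal W'}\sQ_{w,0}\prod_{w\in\mathcal W\setminus\mathcal W'}(1+\sQ_{w,0})\qquad(\mathcal W'\subseteq\mathcal W,\ \mathcal W'\notin\mathcal A).\label{eq:p3}
\end{gather}

If every point is accepted, these polynomials vanish at the following partial permutation matrices. Let $\sP_s$ be the matrix of $\sigma_s$. Give color $0$ to the fixed points of $\sigma_w$, and properly color its other cycles with $1,2,3$. Let $\sQ_{w,c}$ be the diagonal projection on color $c$.

Conversely, suppose that some partial permutation matrices give every polynomial rank at most $\lambda_1n$. Let $\kappa$ bound the number of polynomials, the number of monomials in each, and the number of suffixes of words in $\mathcal W$, including the empty suffix. Each evaluated polynomial has at most $\kappa$ ones in each row and column. A greedy choice finds a $\kappa^{-2}$ fraction of its nonzero columns with disjoint supports, so it has at most $\kappa^2\lambda_1n$ nonzero columns. Call $x$ \emph{good} if every polynomial annihilates the basis vector $e_x$. At most $\kappa^3\lambda_1n$ points are not good.

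Extend each $\sP_s$, $s\in\Sigma$, to a permutation $\sigma_s$. At a good point, \eqref{eq:p1} gives $\sP_se_x=e_{\sigma_sx}$ for all $s\in\Sigma\cup\Sigma^{-1}$. It also gives $\sQ_{w,c}e_x\in\{0,e_x\}$, because a partial permutation is injective, and the value is $e_x$ for some $c$.

Suppose that $\sigma_vx$ is good for every suffix $v$. Then $\sP_we_x=e_{\sigma_wx}$ for all $w\in\mathcal W$. By~\eqref{eq:p2}, $\sQ_{w,0}e_x=e_x$ exactly when $\sigma_wx=x$. By~\eqref{eq:p3}, $x$ is accepted. So at most $\kappa^4\lambda_1n$ points are not accepted. With $\lambda_1=\lambda_0/(2\kappa^4)$, this is impossible unless $\TM$ halts.

\emph{Step 2: removing repeated variables.} Expand the polynomials into monomials, and let $t$ be the total number of occurrences of variables. Replace each occurrence by a new variable, and add to the list the sum of the new variable and the old one. One replacement changes the value of a polynomial by a matrix whose rank is at most that of this sum.

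Put $\lambda=\lambda_1/(t+1)$. We now have polynomials in variables $\sP_1,\dots,\sP_d$, with no variable occurring twice in one polynomial. If $\TM$ halts, they have a common zero in partial permutation matrices. Otherwise, every such assignment gives some polynomial rank at least $\lambda n$.

\emph{Step 3: the linear map.} Use gates $1,\dots,d$ for the variables, gate $d+1$ for an input, and one further gate for each occurrence of a variable. Let $m$ be the number of gates. Write $x_c=A_{c,0}$ and $y_c=B_{c,0}$. For a monomial $\sP_{a_k}\cdots\sP_{a_1}$ with occurrence gates $c_k,\dots,c_1$, put
\[
v_0=x_{d+1},\qquad v_j=y_{c_j}+y_{a_j}\quad(1\le j\le k).
\]
Its \emph{output} is $v_k$; the monomial $1$ has output $v_0$. The components of $\Lambda$ are the following linear forms:
\begin{enumerate}
\item[(L1)] $A_{c,1}$, for every gate $c$;
\item[(L2)] $x_{c_j}+v_{j-1}+x_{a_j}$, for every occurrence;
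\item[(L3)] for every polynomial, the sum of the outputs of its monomials.
\end{enumerate}

Let $\pi$ be admissible and $\bB=\pi\bA$. When (L1) vanishes, $\mathbf y_c=G_c\mathbf x_c$, where $G_c$ is the block of the matrix of $\pi$ on $\{c\}\times\{0\}\times[n]$. Each $G_c$ is a partial permutation matrix. Every such matrix can occur: match its unused rows and columns with the second layer of the gate, and complete the permutation there. The equations (L2) determine the occurrence inputs successively from $\mathbf x_1,\dots,\mathbf x_{d+1}$. So (L1) and (L2) vanish on a space of dimension $(d+1)n$. With $\nu=2m-d-1$, the rank of $\Lambda_\pi$ is $\nu n$ plus the rank of (L3) on this space.

If $\TM$ halts, take a common zero and set $G_{c_j}=G_{a_j}=\sP_{a_j}$. Then $\mathbf v_j=\sP_{a_j}\mathbf v_{j-1}$, so (L3) vanishes on the whole space.

Otherwise, take a polynomial $g$ with $\rank g(G_1,\dots,G_d)\ge\lambda n$. Given any $\mathbf x_{d+1}$, set
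\[
\mathbf x_{a_j}=G_{a_{j-1}}\cdots G_{a_1}\mathbf x_{d+1}
\]
along each monomial of $g$, and set the other variable inputs to zero. This is consistent because no variable is repeated in $g$. By induction, $\mathbf x_{c_j}=0$ and $\mathbf v_j=G_{a_j}\cdots G_{a_1}\mathbf x_{d+1}$ along these monomials. Thus (L3) for $g$ takes the value $g(G_1,\dots,G_d)\mathbf x_{d+1}$, and its rank is at least $\lambda n$.
\end{proof}

\section{Erasures Recognize Permutations}\label{app:rigid}

In this appendix and the next, the constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:rigid}
Given a rational $\gamma\in(0,1/16)$, one can compute a rational $\varepsilon\in(0,\gamma]$ with the following property. Let $N\ge1$, let $\bA,\bB\in\FF_2^N$ and $U$ be jointly distributed, and let $S,T$ be uniformly random subsets of $[N]$, independent of each other and of these variables. Suppose that
\begin{gather*}
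H(\bA|U)\ge(1-\varepsilon)N,\qquad H(\bB|U)\ge(1-\varepsilon)N,\qquad H(\bA,\bB|U)\le(1+\varepsilon)N,\\
H(\bA_S,\bB_T|U,S,T)\le(\tfrac34+\varepsilon)N.
\end{gather*}
Then there are a random variable $W$ that determines $U$, permutations $\pi_w$, and vectors $\mathbf c_w$ such that
\[
I(W;\bA,\bB|U)=O(\gamma)N,\qquad \E\,|\bB+\pi_W\bA+\mathbf c_W|=O(\sqrt\gamma)N,
\]
where $|\cdot|$ is the Hamming weight.
\end{lemma}

\begin{proof}
\emph{Step 0: pairs of bits.} Consider two nonconstant bits with mutual information $I$ and correlation coefficient $\rho$. Their $\chi^2$-divergence from independence is $\rho^2$, so $I\le2\rho^2$. If both entropies exceed $\eta$, then
\begin{equation}\label{eq:pinsker}
\rho^2\le2I/\eta^4.
\end{equation}
To see this, use values $\pm1$. Pinsker's inequality bounds the squared covariance by $2I$, and $h_2(p)\le2\sqrt{p(1-p)}$ bounds each variance below by $\eta^2$.

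For uniform bits, $I=\sum_{k\ge1}\rho^{2k}/(2k(2k-1)\ln2)$. The coefficients sum to one and the first is less than $3/4$, so $I\le\frac34\rho^2+\frac14\rho^4$. In general, let $\hat a,\hat b$ be independent copies of the two bits, standardized to mean zero and variance one. Then
\[
I\ln2=\rho^2\,\E\big[\hat a^2\hat b^2f(\rho\hat a\hat b)\big],\qquad f(x)=\frac{(1+x)\ln(1+x)-x}{x^2}.
\]
The function $f$ extends to a computable continuous function on $[-1,\infty)$. As the marginals become uniform, $I/\rho^2$ therefore approaches its value for uniform bits, uniformly in $\rho$. So we can compute a rational $\theta\in(0,\gamma]$ such that
\begin{equation}\label{eq:strict}
I\le(1+\gamma)\rho^2-\tfrac14\rho^2(1-\rho^2)
\end{equation}
whenever both entropies are at least $1-\theta$. Set
\[
\tau=\theta\gamma^2,\qquad\eta=\gamma\tau,\qquad\varepsilon=(\gamma^2\eta^4\tau)^2.
\]

\emph{Step 1: revealing bits at random.} Give each of the $2N$ bits an independent exponential clock of rate one. Let $W_{s,t}$ consist of $U$ and the positions and values of the $A$-bits whose clocks ring by time $s$ and the $B$-bits whose clocks ring by time $t$. Define
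\[
g=\frac1NH(\bA,\bB|W_{s,t}),\qquad\alpha=\frac1N\sum_iH(A_i|W_{s,t}),\qquad\beta=\frac1N\sum_jH(B_j|W_{s,t}).
\]
If $S_s$ is the set of clocks that ring by time $s$, then $\frac{d}{ds}\E\varphi(S_s)=\sum_i\E[\varphi(S_s\cup\{i\})-\varphi(S_s)]$ for any set function $\varphi$. Hence $-\partial_sg=\alpha$, $-\partial_tg=\beta$, and
\begin{equation}\label{eq:deriv}
-\partial_s\alpha-\alpha=\frac1N\sum_{i\ne i'}I(A_i;A_{i'}|W_{s,t}),\qquad
-\partial_t\alpha=\frac1N\sum_{i,j}I(A_i;B_j|W_{s,t}).
\end{equation}
The symmetric identities hold for $\beta$.

Both $H(\bB|\bA,U)$ and $H(\bA|\bB,U)$ are at most $2\varepsilon N$. By subadditivity, $\alpha,\beta\ge g-2\varepsilon$. Thus $(g-2\varepsilon)e^{s+t}$ is nonincreasing in each variable. It is at most $1$ at $(0,0)$. The last hypothesis gives $g(\ln2,\ln2)\ge\frac14-2\varepsilon$, so it is at least $1-16\varepsilon$ at $(\ln2,\ln2)$. Therefore $g=e^{-s-t}+O(\varepsilon)$ on $[0,\ln2]^2$.

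Since $\alpha$ is nonincreasing in $s$, we have $\alpha(s,t)\le[g(s-\sqrt\varepsilon,t)-g(s,t)]/\sqrt\varepsilon$. The same argument applies to $\beta$. Together with the lower bounds, this gives
\[
\alpha,\beta=e^{-s-t}+O(\sqrt\varepsilon)\qquad\text{on }[\sqrt\varepsilon,\ln2]^2.
\]

Now draw $(s,t)$ uniformly from $[\tau,2\tau]^2$, and let $w$ be the value of $W_{s,t}$. Write $H_w$ and $I_w$ for entropy and information under the conditional law given $w$. Averaging $\alpha$ and~\eqref{eq:deriv} over the square gives
\begin{align}
\E\sum_i(1-H_w(A_i))&=O(\tau)N,\label{eq:r1}\\
\E\sum_{i\ne i'}I_w(A_i;A_{i'})&=O(\sqrt\varepsilon/\tau)N=O(\gamma^2\eta^4)N,\label{eq:r2}\\
\E\sum_{i,j}I_w(A_i;B_j)&\ge(1-O(\gamma))N.\label{eq:r3}
\end{align}
The first two bounds also hold for $\bB$.

\emph{Step 2: discarding nearly constant bits.} Call a bit \emph{frozen} at $w$ if its entropy $H_w$ is at most $\eta$, and \emph{live} otherwise. Fix $s$ and $i$. As $t$ grows, $W_{s,t}$ is a finite Markov chain. Its generator maps the function $w\mapsto H_w(A_i)$ to $-\sum_jI_w(A_i;B_j)$. Apply Dynkin's formula from the first time at which $A_i$ is frozen. The entropy is then at most $\eta$ and stays nonnegative, so the expected integral of $\sum_jI_w(A_i;B_j)$ over all later times is at most $\eta$.

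Pairs with a frozen $A$-bit therefore contribute at most $\eta N/\tau=\gamma N$ to~\eqref{eq:r3}. By symmetry, the same holds for frozen $B$-bits.

\emph{Step 3: discarding biased and correlated bits.} Let $\Xi_w$ be the sum of the squared conditional correlations over ordered pairs of distinct live bits on the same side. By~\eqref{eq:pinsker} and~\eqref{eq:r2}, $\E\,\Xi_w=O(\gamma^2)N$.

Let $\rho_{ij}$ be the conditional correlation of $A_i$ and $B_j$. For sets $\mathcal S,\mathcal T$ of live indices on the two sides,
\begin{equation}\label{eq:bessel}
\sum_{i\in\mathcal S,\,j\in\mathcal T}\rho_{ij}^2\le\sqrt{(|\mathcal S|+\Xi_w)(|\mathcal T|+\Xi_w)}.
\end{equation}
Indeed, view the standardized bits as unit vectors $a_i,b_j$ in $L^2$. The left side is the Hilbert--Schmidt inner product of $\sum_ia_ia_i^{\mathsf T}$ and $\sum_jb_jb_j^{\mathsf T}$, and~\eqref{eq:bessel} is the Cauchy--Schwarz inequality.

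Call a live bit \emph{regular} if its entropy is at least $1-\theta$ and its correlation with every other live bit on its side has absolute value less than $1/2$. By~\eqref{eq:r1}, the expected number of live bits that are not regular is at most $O(\tau/\theta)N+4\E\,\Xi_w=O(\gamma^2)N$. Use~\eqref{eq:bessel}, Cauchy--Schwarz for the expectation, and $I\le2\rho^2$. They show that live pairs containing such a bit contribute $O(\gamma)N$ to~\eqref{eq:r3}.

\emph{Step 4: the matching.} Let $\sum'$ range over pairs $(i,j)$ of regular bits. By Steps 2 and 3 and~\eqref{eq:strict},
\[
(1-O(\gamma))N\le(1+\gamma)\,\E{\sum}'\rho_{ij}^2-\tfrac14\,\E{\sum}'\rho_{ij}^2(1-\rho_{ij}^2).
\]
By~\eqref{eq:bessel}, $\E\sum'\rho_{ij}^2\le(1+O(\gamma^2))N$. It follows that
\[
\E{\sum}'\rho_{ij}^2\ge(1-O(\gamma))N,\qquad \E{\sum}'\rho_{ij}^2(1-\rho_{ij}^2)=O(\gamma)N.
\]
Pairs with $\rho_{ij}^2<1-\sqrt\gamma$ thus contribute $O(\sqrt\gamma)N$ to the first sum. The expected number of the other regular pairs is at least $(1-O(\sqrt\gamma))N$.

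These pairs form a matching. Otherwise two regular bits on one side would both have squared correlation above $3/4$ with a third bit, and hence absolute correlation above $1/2$ with each other. A regular bit, written as $\pm1$, has squared mean at most $2\theta$. So in each matched pair the sum $A_i+B_j$ takes one value with conditional probability $1-O(\sqrt\gamma)$.

Extend the matching to a permutation $\pi_w$, and record these values in $\mathbf c_w$. The expected weight is $O(\sqrt\gamma)N$. Fix $(s,t)$ for which this bound holds, and put $W=W_{s,t}$. Then $I(W;\bA,\bB|U)=N(g(0,0)-g(s,t))=O(\gamma)N$.
\end{proof}

\section{Proof of Lemma~\ref{lem:source}}\label{app:source}

Take $m,\Lambda,\nu,\lambda$ from Lemma~\ref{lem:linear}. The erasure channel shows each of the four bits of gate $c$ with probability $p_c=\frac12+\frac c{4m}$. Put
\[
u_1=2\sum_{c=1}^mp_c^2,\qquad u_2=\rank\Lambda-\nu\ge0,\qquad N=2mn,
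\]
where $\rank\Lambda$ is the rank on one letter. For an index $i\in\mathcal I$, let $p_i$ be the probability attached to its gate.

For (a), take $\pi$ from Lemma~\ref{lem:linear} and let $U=\bB+\pi\bA$. Then $U$ is uniform and is independent of $\bA$ and of $\bB$ separately. Also $H(\Phi(\bA,\bB)|U)=\rank\Phi_\pi$ for every linear $\Phi$. This gives $I(U;\bD)=nu_2$. Each matched pair with both bits shown contributes one bit to $I(U;\bY)$, so $I(U;\bY)=\sum_ip_i^2=nu_1$.

For (b), let $\gamma$ be small, take $\varepsilon$ from Lemma~\ref{lem:rigid}, and put $\epsilon=\varepsilon/7$. Suppose that~\eqref{eq:source} holds. Then $H(\bA|U),H(\bB|U)\ge N-\epsilon n$ and $H(\bA,\bB|U)\le N+\epsilon n$.

For $q,q'\in[0,1]^{\mathcal I}$, draw $S$ and $T$ by including each $i$ independently with probabilities $q_i$ and $q_i'$. Define
\[
\phi(q,q')=H(\bA_S,\bB_T|U,S,T),\qquad\phi_0(q,q')=\sum_i(q_i+q_i'-q_iq_i').
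\]
The hypothesis on $I(U;\bY)$ says that
\begin{equation}\label{eq:phi}
\phi(p,p)\le\phi_0(p,p)+\epsilon n.
\end{equation}

\emph{Step 1: a matching lower bound.} Call $q$ \emph{graded} if $q_i$ is a nondecreasing function of the gate of $i$. We claim that $\phi\ge\phi_0-\epsilon n$ on graded pairs.

Order the indices by decreasing $q_i$, and let $S^*=\{i:q_i>\xi\}$, with $\xi$ independent and uniform on $[0,1]$. For any variable $G$ such that $(\bA,G)$ is independent of the sampling, the chain rule gives
\[
H(\bA_S|G,S)\ge\sum_iq_iH(A_i|\bA_{<i},G)=H(\bA_{S^*}|G,S^*).
\]
So replacing $S$ by $S^*$, and then $T$ by an independent threshold set $T^*$, does not increase $\phi$. For graded vectors, $S^*$ and $T^*$ are nested. For each outcome,
\[
H(\bA_{S^*},\bB_{T^*}|U)\ge\max(|S^*|,|T^*|)-\epsilon n=|S^*\cup T^*|-\epsilon n.
\]
Taking expectations proves the claim.

\emph{Step 2: equal erasure probabilities.} The function $\phi$ is multilinear, and its mixed second derivatives are nonpositive by submodularity of entropy. It is therefore concave along nonnegative directions. Since $\phi_0$ is affine in each argument, $e=\phi-\phi_0+\epsilon n$ has the same concavity in each argument separately. By Step 1, $e\ge0$ on graded pairs.

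The vector $p$ is the midpoint of the graded vectors $p^0\equiv\frac12$ and $2p-p^0\ge p^0$. By~\eqref{eq:phi},
\[
2\epsilon n\ge e(p,p)\ge\tfrac12e(p^0,p)\ge\tfrac14e(p^0,p^0).
\]
Hence $\phi(p^0,p^0)\le\frac34N+7\epsilon n$, and Lemma~\ref{lem:rigid} applies.

\emph{Step 3: entropy bounds rank.} Let $\mathbf E=\bB+\pi_W\bA+\mathbf c_W$. Then
\[
H(\mathbf E)\le Nh_2(O(\sqrt\gamma))=O(\gamma^{1/3})N,\qquad H(\bA|W)\ge(1-O(\gamma))N.
\]
For linear $\Phi$, the vector $\Phi_{\pi_W}\bA$ is a function of $\Phi(\bA,\bB)$, $\mathbf E$ and $W$. A linear map reduces entropy by at most its nullity. Therefore
\begin{equation}\label{eq:rank}
H(\Phi(\bA,\bB)|U)\ge H(\Phi_{\pi_W}\bA|W)-H(\mathbf E)\ge\E\rank\Phi_{\pi_W}-O(\gamma^{1/3})N.
\end{equation}

\emph{Step 4: the permutation is nearly admissible.} Apply~\eqref{eq:rank} to the projection on each pair $(S,T)$, for which $\rank\Phi_\pi=|S\cup\pi^{-1}T|$. Averaging gives
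\[
\phi(p,p)\ge\phi_0(p,p)+\tfrac12\,\E\sum_i(p_i-p_{\pi_W(i)})^2-O(\gamma^{1/3})N.
\]
By~\eqref{eq:phi}, $\pi_W$ changes the gate of $O(m^2\gamma^{1/3})N$ indices on average. Equally many indices leave and enter each gate, so redefining $\pi_W$ on these indices makes it admissible. This changes $\rank\Lambda_{\pi_W}$ by at most their number.

Since $\TM$ does not halt, Lemma~\ref{lem:linear} and~\eqref{eq:rank} give
\[
H(\bD|U)\ge\big(\nu+\lambda-O(m^3\gamma^{1/3})\big)n.
\]
But~\eqref{eq:source} gives $H(\bD|U)\le(\nu+\epsilon)n\le(\nu+\gamma)n$. This is a contradiction once $\gamma$ is small enough, and such a $\gamma$ can be computed from $m$ and $\lambda$.\qed

\section{Proof of Theorem~\ref{thm:five}}\label{app:five}

Let $E$ be a fair bit, $G$ a uniform string of $8\ell$ bits, and $V_2$ a uniform string of $4\ell$ bits, all independent. Let $V_1=(E,E\cdot G)$, and let $V_3,V_4,V_5$ be constant. Apply Section~\ref{sec:strings} with $\delta=0$. Take $a_{\{3,4\}}=3\ell$ and all other $a_J=0$. Take $b_{\{1,3\}}=b_{\{2,3\}}=0$ and all other $b_J=3\ell$. Then $\mu_{\{1,3\}}=\mu_{\{2,3\}}=0$ and $r=27\ell$.

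Over two letters, let $U$ be the $8\ell$ bits of $V_2^2$ plus the first $G$ with $E=1$. If there is no such $G$, use a fresh uniform string instead. Then
\[
I(U;V_1^2)=I(U;V_2^2)=0,\qquad I(U;V_1^2,V_2^2)=\tfrac34\cdot8\ell=2\cdot3\ell.
\]
Lemmas~\ref{lem:ach} and~\ref{lem:ow} give $\Cer=\Cow\ge r$.

Now let $(U,X)$ be feasible for (A), with value $R$. The pair marginals force all copies of each shared string to agree. From $R\le I(U;X_{\{3,4,5\}})\le I(U;F)+3$ we get $H(F|U)\le r+3-R$. For $j=1,2$, the pair $\{j,3\}$ carries all of $F$, which is uniform and independent of $V_j$. Hence
\[
R\ge I(U;V_j,F)\ge I(U;V_j)+r-H(F|U),
\]
so $I(U;V_j)\le3$. Splitting according to $E$ gives
\[
I(U;V_2|V_1)\le I(U;V_2|E)+\tfrac12\cdot4\ell\le I(U;V_2)+1+2\ell.
\]
Thus $I(U;V_1,V_2)\le2\ell+7$, and
\[
R\le I(U;X_{\{1,2,5\}})\le(2\ell+7)+(r-3\ell)+3=r-\ell+10.
\]
Therefore $\bar K\le r-\ell+10$.\qed

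\end{document}
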